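\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\rO}{{\mathrm O}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Reflections and the Gelfand pair $(\rO(V\oplus F),\rO(V))$]
{The Gelfand property of $(\rO(V\oplus F),\rO(V))$\\ over a local field, by reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a local field with $\operatorname{char}F\neq2$, and let
$W=V\oplus Fe$ be the orthogonal sum of a quadratic space over $F$ and
the line through a unit vector. We give a short proof that inversion
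fixes every $\rO(V)$-bi-invariant distribution on $\rO(W)$. In this
generality the theorem is due to Aizenbud, Gourevitch and Sayag, and it
implies that $(\rO(W),\rO(V))$ is a Gelfand pair.

The proof writes an element of $\rO(W)$, up to sign, as a reflection
times an element of $\rO(V)$, and applies Fubini's theorem. It is the
same for all $F$ and involves no analysis of orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a local field $F$, archimedean or not, with
$\operatorname{char}F\neq 2$. Let $(W,Q)$ be a non-degenerate quadratic
space over $F$, let $e\in W$ satisfy $Q(e)=1$, and put $V=e^{\perp}$. We
write $G=\rO(W)$ and identify $H=\rO(V)$ with the stabilizer of $e$ in
$G$. Let $\tau:G\to G$ be the map $g\mapsto g^{-1}$. The purpose of this
note is to give a simpler proof of the main theorem of \cite{AGS2}.

\begin{theorem*}[A]
If a distribution on $G$ is invariant under left and right translations
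by $H$, then it is fixed by $\tau$.
\end{theorem*}

By a standard argument this yields the Gelfand property.

\begin{theorem*}[B]
Every irreducible admissible representation $(\pi,E)$ of $G$ satisfies
$$\dim\Hom_H(E,\C)\leq 1.$$
\end{theorem*}

For archimedean $F$, representations are smooth Fr\'echet
representations of moderate growth, as in \cite[Section 2]{AGS1}, and
functionals are continuous.

The proof of Theorem \textbf{A} in \cite{AGS2} passes to pairs of unit
vectors by Frobenius reciprocity, reduces to level sets by Bernstein's
localization principle, and applies Frobenius reciprocity again. For
archimedean $F$ it also needs the Bruhat filtration and the symmetric
powers of a conormal bundle.

We replace these steps by one choice of coordinates. The group $G$ is
covered by two open sets $U$ and $-U$, where the elements of $U$ factor
uniquely as $rh$, with $h\in H$ and $r$ a reflection that moves $e$.
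Since $r^2=1$,
$$(rh)^{-1}=(h^{-1}rh)\,h^{-1}.$$
On $U$, a bi-invariant distribution is the product of a
conjugation-invariant distribution in $r$ and the Haar measure in $h$.
The formula shows that $\tau$ preserves such a product.

\begin{remark}
As explained in \cite{AGS2}, Theorem \textbf{A} also follows from the
earlier arguments of \cite{vD} for $\R$, of \cite{AvD} for $\C$, and of
\cite{BvD} for $p$-adic fields. In characteristic zero, Theorem
\textbf{B} is a special case of the much deeper multiplicity one
theorems of \cite{AGRS} and \cite{SZ}.
\end{remark}

\begin{remark}
The linear algebra below is classical. Two unit vectors $x,y$ are
exchanged by the reflection along $x-y$ or by minus the reflection along
$x+y$. This is the first step in the usual proof of Witt's theorem, and
Ben Shalom \cite[Theorem 4.1]{BS} uses it to prove the analogue of
Theorem \textbf{B} over finite fields. The sets $\pm U$ correspond to
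the two open sets in \cite[Section 4]{AGS2}. For compact real orthogonal
groups, $g=rh$ is the Householder factorization, which is used to sample
from Haar measure \cite{St}. The observation made here is that this
factorization handles arbitrary distributions directly.
\end{remark}

\section{From distributions to the Gelfand property}

We first recall why Theorem \textbf{A} implies Theorem \textbf{B}. This
deduction is the same as in \cite{AGS2}. It rests on two general
published results, neither of which enters the proof of Theorem
\textbf{A}. We write $\widetilde E$ for the smooth contragredient of
$E$.

\begin{theorem}[Gelfand--Kazhdan criterion]\label{GK}
Let $H'\subset G'$ be reductive groups over $F$, and let $\sigma$ be an
anti-involution of $G'$ that preserves $H'$ and fixes every
$H'$-bi-invariant distribution on $G'$. Then every irreducible
admissible representation $E$ of $G'$ satisfies
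$$\dim\Hom_{H'}(E,\C)\cdot\dim\Hom_{H'}(\widetilde E,\C)\leq1.$$
\end{theorem}

See \cite[Lemma 4.2]{Pra} for non-archimedean $F$ and
\cite[Section 2]{AGS1} for archimedean $F$.

\begin{theorem}\label{dual}
Every irreducible admissible representation of $\rO(W)$ is isomorphic to
its smooth contragredient.
\end{theorem}

For non-archimedean $F$ this is \cite[Chapter 4, Theorem II.1]{MVW}. For
archimedean $F$ it is a case of \cite[Theorem 8.2.1]{AG}: if an
algebraic anti-involution $\sigma$ of a reductive group preserves each
closed conjugacy class, then the contragredient of an irreducible
admissible representation is its twist by $g\mapsto\sigma(g^{-1})$. One
may take $\sigma=\tau$, because $\tau$ preserves each conjugacy class of
$\rO(W)$ \cite[Chapter 4, Proposition I.2]{MVW}.

By Theorem \textbf{A}, the criterion applies to $(G,H,\tau)$. Together
with Theorem \ref{dual} it gives $(\dim\Hom_H(E,\C))^2\leq1$, which is
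Theorem \textbf{B}.

\section{A basic fact on invariant distributions}

By a \emph{space} we mean a smooth manifold if $F$ is archimedean, and a
locally compact totally disconnected Hausdorff space otherwise. In the
second case ``smooth function'' means locally constant function, and
``diffeomorphism'' means homeomorphism. For a space $X$, let
$C_c^\infty(X)$ be the space of test functions, that is, of smooth
compactly supported complex functions. The space of distributions
$\cD(X)$ is its dual (the continuous dual if $F$ is archimedean).

We use Fubini's theorem in its usual form for distributions: on test
functions on a product, applying a distribution in one variable commutes
with integration in the other.

The group $H$ is unimodular. Indeed, it is generated by reflections, and
the modular character is trivial on elements of order two. Fix a Haar
measure on $H$. It is invariant under left translations, right
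translations and inversion. The following lemma is well known.

\begin{lemma}\label{product}
Let $X$ be a space, and let $\xi\in\cD(X\times H)$ be invariant under
$(v,h)\mapsto(v,hk)$ for all $k\in H$. Then there is $\eta\in\cD(X)$
such that
\begin{equation}\label{eq:product}
\xi(f)=\int_H\eta\bigl(v\mapsto f(v,h)\bigr)\,dh
\qquad\text{for all } f\in C_c^\infty(X\times H).
\end{equation}
\end{lemma}

\begin{proof}
Here $\xi$ always acts in the variables $(v,h)$. Choose
$\varphi\in C_c^\infty(H)$ with integral $1$, and put
$\eta(a)=\xi\bigl(a(v)\varphi(h)\bigr)$. Both $f(v,h)\varphi(hk)$ and
$f(v,hk^{-1})\varphi(h)$ are test functions of
$(v,h,k)\in X\times H\times H$. By Fubini's theorem and the invariance
of $\xi$,
\begin{align*}
\xi(f)&=\int_H\xi\bigl(f(v,h)\varphi(hk)\bigr)\,dk
=\int_H\xi\bigl(f(v,hk^{-1})\varphi(h)\bigr)\,dk\\
&=\xi\Bigl(\varphi(h)\int_Hf(v,k)\,dk\Bigr)
=\int_H\eta\bigl(v\mapsto f(v,k)\bigr)\,dk.\qedhere
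\end{align*}
\end{proof}

\section{Proof of Theorem \textbf{A}}

The following notation is used throughout this section.
\begin{itemize}
\item $\langle\cdot,\cdot\rangle$ is the symmetric bilinear form on $W$
with $\langle w,w\rangle=Q(w)$.
\item $U=\{g\in G:\langle ge,e\rangle\neq1\}$, an open subset of $G$.
\item $X=\{v\in V:Q(e+v)\neq0\}$, an $H$-stable open subset of $V$.
\item For $v\in X$, $r_v\in G$ is the reflection along $e+v$:
$$r_v(w)=w-\frac{2\langle w,e+v\rangle}{Q(e+v)}\,(e+v).$$
\end{itemize}
We have $r_v^2=1$, and $kr_vk^{-1}=r_{kv}$ for $k\in H$. Hence, for
$h,k\in H$,
\begin{equation}\label{eq:rules}
k\,(r_vh)=r_{kv}\,(kh),\qquad (r_vh)^{-1}=r_{h^{-1}v}\,h^{-1}.
\end{equation}

It suffices to prove the theorem on $U$, in the following sense.

\begin{proposition}\label{onU}
If $\xi\in\cD(G)$ is $H$-bi-invariant, then $\xi(f\circ\tau)=\xi(f)$ for
every $f\in C_c^\infty(U)$.
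\end{proposition}

Indeed, the map $g\mapsto-g$ commutes with $\tau$ and with translations.
Applying the proposition to the image of $\xi$ under this map gives
$\xi(f\circ\tau)=\xi(f)$ for $f\in C_c^\infty(-U)$ as well. Now
$-U=\{g:\langle ge,e\rangle\neq-1\}$, and $1\neq-1$ in $F$, so
$G=U\cup(-U)$. By a partition of unity, the equality holds for all
$f\in C_c^\infty(G)$. This is Theorem \textbf{A}.

\subsection{Proof of Proposition \ref{onU}}

We introduce coordinates on $U$. The coordinate $v$ of $g$ will be, up
to sign, the stereographic projection of $ge$ from the pole $e$.

\begin{lemma}\label{chart}
The map $(v,h)\mapsto r_vh$ is a diffeomorphism of $X\times H$ onto $U$.
\end{lemma}

\begin{proof}
If $g=r_vh$, then $e-ge=\frac{2}{Q(e+v)}(e+v)$. Pairing with $e$ gives
$1-\langle ge,e\rangle=2/Q(e+v)\neq0$. Thus $g\in U$, and $g$ determines
$(v,h)$ by
\begin{equation}\label{eq:inverse}
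e+v=\frac{e-ge}{1-\langle ge,e\rangle},\qquad h=r_vg.
\end{equation}

Conversely, let $g\in U$, put $c=1-\langle ge,e\rangle$, and define
$v\in W$ by the first formula in \eqref{eq:inverse}. Since
$\langle e-ge,e\rangle=c$ and $Q(e-ge)=2c$, we have $v\in V$ and
$Q(e+v)=2/c\neq0$. So $v\in X$ and $r_ve=e-c(e+v)=ge$. Therefore
$h=r_vg$ fixes $e$, and $g=r_vh$ with $h\in H$.

The map and its inverse \eqref{eq:inverse} are given by rational
functions whose denominators do not vanish, so the map is a
diffeomorphism.
\end{proof}

\begin{proof}[Proof of the proposition]
Identify $U$ with $X\times H$ by Lemma \ref{chart}. Right translation by
$k\in H$ becomes $(v,h)\mapsto(v,hk)$. By Lemma \ref{product}, the
restriction of $\xi$ to $U$ is given by \eqref{eq:product} for some
$\eta\in\cD(X)$.

The distribution $\eta$ is $H$-invariant. To see this, take $k\in H$,
$a\in C_c^\infty(X)$, and $\varphi\in C_c^\infty(H)$ with integral $1$.
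By \eqref{eq:rules}, left translation by $k$ is $(v,h)\mapsto(kv,kh)$,
so \eqref{eq:product} and the left invariance of $\xi$ give
$$\eta\bigl(v\mapsto a(kv)\bigr)=\xi\bigl(a(kv)\varphi(kh)\bigr)
=\xi\bigl(a(v)\varphi(h)\bigr)=\eta(a).$$

Again by \eqref{eq:rules}, $\tau$ preserves $U$ and acts by
$(v,h)\mapsto(h^{-1}v,h^{-1})$. Thus, for $f\in C_c^\infty(U)$,
$$\xi(f\circ\tau)
=\int_H\eta\bigl(v\mapsto f(h^{-1}v,h^{-1})\bigr)\,dh
=\int_H\eta\bigl(v\mapsto f(v,h^{-1})\bigr)\,dh
=\xi(f).$$
The second equality is the invariance of $\eta$, used for each fixed
$h$. The third is the invariance of Haar measure under inversion.
\end{proof}

\end{document}
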